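\documentclass[aps,pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Universal Approach to Self-Averaging in the Three Dimensional Site Diluted Heisenberg Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Site dilution is irrelevant at the critical point of the three dimensional Heisenberg model, so the relative variance $R_\chi$ of the susceptibility should vanish as $L^{\alpha/\nu}$. Simulations show a much faster decay, which has been fitted by adding a term $L^{-\omega}$. We show, using the renormalization group, that $\omega$ cannot enter in this way, and we derive the law that holds instead: $1/R_\chi=A(p)L^{-\alpha/\nu}-B+O(L^{\alpha/\nu})$. The constant $B$ is the same for all dilutions. We express it exactly through correlation functions of the pure model and estimate $B\approx26$ from pure model data alone. We also obtain in closed form the $L^{\alpha/\nu}$ correction to disorder averaged finite size observables. It is a renormalization of the temperature, and therefore cancels in the anomalous dimensions measured with the quotient method. In $\nu$ and in the Binder cumulant it survives as a universal multiple of $R_\chi$. Published data for five dilutions support these results.
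\end{abstract}

\maketitle

\section{INTRODUCTION}

According to the Harris criterion~\cite{harris}, weak quenched disorder leaves a critical point unchanged when the specific heat exponent $\alpha$ of the pure system is negative. The three dimensional Heisenberg model meets this condition only narrowly, with $\alpha/\nu\simeq-0.19$. The disorder thus fades very slowly as the lattice size $L$ grows.

A direct measure of the remaining disorder is the relative variance $R_\chi$ of the susceptibility over samples. Gordillo-Guerrero and Ruiz-Lorenzo~\cite{GR} simulated the site diluted model and gave evidence that $R_\chi\to0$ at criticality. Their work left two puzzles. The data fall much faster than the predicted power $L^{\alpha/\nu}$, so a second term had to be added, with a free amplitude for each dilution. Moreover, no correction with exponent $\alpha/\nu$ could be identified in the critical exponents or cumulants, although it should be the dominant one.

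Our purpose is to derive how $R_\chi$ approaches zero. The method is an expansion around the pure fixed point, directly in three dimensions and on a periodic lattice. It gives a law with one nonuniversal amplitude per dilution, instead of two, and it resolves both puzzles. We report no new simulations.

Section II reviews earlier predictions and states ours. Section III fixes the notation. Section IV contains the derivation and the comparison with published data, and section V the conclusions. Effective exponents and cumulants are treated in Appendix A, and the amplitudes of the pure model in Appendix B.

\section{ANALYTICAL PREDICTIONS}

With $\mathcal M$ the magnetization, brackets for thermal averages and an overline for the sample average,
\begin{equation}
R_\chi\equiv g_2=\frac{\overline{\langle\mathcal M^2\rangle^2}}{\overline{\langle\mathcal M^2\rangle}^{\,2}}-1 .
\label{g2}
\end{equation}
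We write $\lambda=-\alpha/\nu>0$.

Aharony and Harris~\cite{AH} showed that at criticality $g_2$ is proportional to the running disorder coupling, so that $g_2\sim L^{-\lambda}$ for irrelevant disorder. Wiseman and Domany~\cite{WD} described the fluctuations through a sample dependent pseudocritical temperature. A nonzero limit for the Heisenberg model was obtained in an expansion around four dimensions~\cite{CKT}, but the simulations of Ref.~\cite{GR} disfavor it. They were fitted to
\begin{equation}
g_2=a_1(p)L^{-\lambda}+a_2(p)L^{-\omega},
\label{old}
\end{equation}
where $p$ is the spin concentration and $\omega\approx0.8$ is the correction exponent of the pure model. The absence of $L^{-\lambda}$ corrections elsewhere was attributed to a very small amplitude. Later simulations~\cite{PD} also found that $g_2$ decays.

Three other works are close to ours. Effective exponents of diluted Heisenberg magnets were obtained from field theoretical flows in Ref.~\cite{Dudka}. The flow of the disorder coupling was expressed through conformal data in Ref.~\cite{KSD}. In the two dimensional Ising model, Ref.~\cite{HPPV} used $g_2$ at fixed $\xi/L$ to track marginal disorder. We borrow this use of $g_2$ as a coupling, and we will recover the one loop flow of Ref.~\cite{KSD} as a check.

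Our results, which to our knowledge are new, are the following.
\begin{enumerate}
\item At criticality,
\begin{equation}
\frac1{g_2}=A(p)\,L^{\lambda}-B+O(L^{-\lambda}).
\label{main}
\end{equation}
The constant $B$ is universal and is given by Eq.~(\ref{B}). The two terms shown sum the dominant corrections to all orders in $Bg_2$. For $p\to1$ the amplitude $A(p)$ is also fixed, by Eq.~(\ref{weak}).
\item The exponent $\omega$ first enters $g_2$ through $L^{-\lambda-\omega}$. The second term of Eq.~(\ref{old}) is only an effective description.
\item To order $L^{-\lambda}$, every disorder averaged scaling function is that of the pure model at a renormalized temperature, Eq.~(\ref{shift}). The amplitude of this correction cannot vanish. It cancels in $\eta$ and $\eta_T$ because of the way they are measured.
\item The deviations of $\nu$ and of the Binder cumulant from their pure values are, to leading order, universal functions of $g_2$, Eqs.~(\ref{nueff}) and (\ref{g4}).
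\end{enumerate}
These are renormalization group (RG) derivations, with the same status as that of Ref.~\cite{AH}. They take the Harris scenario as an input and are not a mathematical proof of it.

\section{THE MODEL}

Unit vectors $\bm S_i\in\mathbb R^3$ occupy a periodic cubic lattice with $V=L^3$ sites. The Boltzmann weight is $\exp(\beta\mathcal E)$, with
\begin{equation}
\mathcal E=\sum_{\langle i,j\rangle}\epsilon_i\epsilon_j\,\bm S_i\cdot\bm S_j .
\end{equation}
The quenched variables $\epsilon_i$ are independent, and equal 1 with probability $p$ and 0 otherwise. The vector and tensor magnetizations are
\begin{equation}
\mathcal M=\frac1V\sum_i\epsilon_i\bm S_i,\quad
\mathcal M_T=\frac1V\sum_i\epsilon_i\Big(\bm S_i\otimes\bm S_i-\frac{\bm 1}3\Big).
\end{equation}
We define $\chi=V\overline{\langle\mathcal M^2\rangle}$ and
\begin{equation}
g_4=1-\frac{\overline{\langle\mathcal M^4\rangle}}{3\,\overline{\langle\mathcal M^2\rangle}^{\,2}} .
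\end{equation}
Replacing $\mathcal M^2$ by $\mathrm{tr}\,\mathcal M_T^2$ gives $\chi_T$ and $g_2^T$. The second moment correlation length $\xi$ is built from the disorder averaged two point function, as in Ref.~\cite{GR}.

Let $\varepsilon$ be the energy operator of the pure fixed point and $\Delta$ its dimension. The conformal bootstrap~\cite{boot} gives $\Delta=1.59488(81)$, so
\begin{equation}
y\equiv\frac1\nu=3-\Delta=1.405,\quad \lambda=2\Delta-3=0.190 .
\end{equation}
The most accurate simulations give $\omega=0.759(2)$~\cite{Has}.

We rescale the lattice to a torus of unit volume. We normalize $\varepsilon$ so that, in the pure model, it is conjugate to $\tau=(\beta-\beta_c)L^y$. Its operator product expansion (OPE) is then
\begin{equation}
\varepsilon(r)\varepsilon(0)\simeq\frac{N}{|r|^{2\Delta}}+\frac{C\sqrt N}{|r|^{\Delta}}\,\varepsilon(0)+\cdots,
\label{ope}
\end{equation}
where $N>0$ is a normalization and $|C|=0.5055(11)$~\cite{boot}.

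Two scaling functions of the pure model will be needed, $e(\tau)=\langle\varepsilon\rangle$ and $D(\tau)$. They are measurable through
\begin{align}
V^{-1}\langle\mathcal E\rangle&=\text{regular}+L^{-\Delta}e(\tau),\nonumber\\
V^{-1}\langle\mathcal E;\mathcal E\rangle&=\text{regular}+L^{-\lambda}e'(\tau),\label{pure}\\
\partial_\beta\ln\chi&=L^{y}D(\tau).\nonumber
\end{align}
Semicolons denote connected thermal correlations. Primes on scaling functions denote derivatives in $\tau$.

\section{RENORMALIZATION GROUP ANALYSIS}

\subsection{Description}

We make two standard assumptions. First, the critical point of the diluted model is attracted by the pure fixed point. Second, the approach to it is given by the Wegner expansion~\cite{Wegner}. That is, the replicated model is equivalent at long distances to $n\to0$ copies of the fixed point theory, perturbed by all local operators allowed by symmetry, with coefficients smooth in $\beta$ and $p$. Essential singularities due to rare regions are not seen in this expansion and are ignored.

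Each replica has its own O(3) symmetry, so the allowed operators are products of singlets. Those involving one replica give the thermal field and the corrections of the pure model, which start at $L^{-\omega}$. The leading operator that couples replicas is $\sum_{a\ne b}\varepsilon_a\varepsilon_b$, whose coefficient scales as $L^{-\lambda}$. The next one, with three energies, scales as $L^{3-3\Delta}=L^{-1.78}$.

The lattice spin of replica $a$ also contains the product of the order parameter with $\sum_{b\ne a}\varepsilon_b$, with relative weight $L^{-\Delta}$. Finally, analytic backgrounds give relative corrections $L^{-1.96}$ to $\chi$ and $L^{-0.58}$ to $\chi_T$.

If every term that couples replicas is set to zero, the replicas are independent and $g_2$ vanishes identically, whatever the single replica couplings are. Each term in the expansion of $g_2$ must therefore contain a factor that couples replicas:
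\begin{equation}
g_2=L^{-\lambda}\big[c_0+c_1L^{-\lambda}+\cdots+c_\omega L^{-\omega}+\cdots\big].
\label{structure}
\end{equation}
This is our second result. (The near equality $4\lambda\simeq\omega$ is accidental, and concerns only higher terms of this series.)

The two leading terms of Eq.~(\ref{structure}) are determined by the perturbation
\begin{equation}
\exp\int_r\Big[\tau\sum_a\varepsilon_a+\frac w2\sum_{a\ne b}\varepsilon_a\varepsilon_b\Big],
\label{weight}
\end{equation}
where $\int_r$ runs over the unit torus and
\begin{equation}
\tau=\kappa(p)[\beta-\beta_c(p)]L^y,\qquad w=w_0(p)L^{-\lambda},
\end{equation}
with $\kappa(1)=1$. Power divergences at short distances are absorbed in $\beta_c$, $\kappa$, $w_0$ and the normalization of the spins. Divergent integrals then stand for their finite parts. For example, a cutoff $|r|>a/L$ adds $4\pi N(L/a)^\lambda/\lambda$ to $\int_r\langle\varepsilon(r);\varepsilon(0)\rangle=e'$. Multiplied by $w^2$ this scales as $L^{-\lambda}$, so it only redefines $w_0$.

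With a cutoff in place, Eq.~(\ref{weight}) describes independent copies with weight $\exp\int_r[(\tau+h)\varepsilon-w\varepsilon^2/2]$, averaged over a Gaussian white noise $h$ of variance $w$. We can thus speak of samples. In a given sample let $\mu(r)=\langle\varepsilon(r)\rangle$, and let a subscript $r$ denote $\delta/\delta h(r)$. For a thermal average $X=\langle\mathcal O\rangle$,
\begin{equation}
X_r=\langle\mathcal O;\varepsilon(r)\rangle,\qquad X_{rs}=\langle\mathcal O;\varepsilon(r);\varepsilon(s)\rangle .
\end{equation}

A product of thermal averages is represented by placing each observable in a different replica. Differentiation in $w$ inserts the two replica operator. Writing $\varepsilon_a=\mu+\delta\varepsilon_a$, we have
\begin{align}
\frac12\sum_{a\ne b}\varepsilon_a\varepsilon_b={}&\frac{n(n-1)}2\mu^2+(n-1)\mu\sum_a\delta\varepsilon_a\nonumber\\
&+\frac12\sum_{a\ne b}\delta\varepsilon_a\delta\varepsilon_b .
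\end{align}
Within a sample the replicas are independent. A factor $\delta\varepsilon_a(r)$ gives zero if replica $a$ carries no observable, and turns $X$ into $X_r$ if it carries $\mathcal O$.

Setting $n=0$, we find $\partial_w\overline F=\overline{\mathcal LF}$ for any polynomial $F$ in thermal averages. The linear operator $\mathcal L$ is defined by
\begin{align}
\mathcal LX&=-\int_r\mu(r)X_r,\label{rule1}\\
\mathcal L(FG)&=F\mathcal LG+G\mathcal LF+\int_rF_rG_r .\label{rule2}
\end{align}
The same generator occurs in stochastic localization~\cite{Eldan}.

At $w=0$ the system is translation invariant. For observables averaged over the torus this gives
\begin{equation}
\mu=e,\quad X_r=X',\quad\int_sX_{rs}=X'',\quad\int_s\mu_s(r)=e' .
\label{transl}
\end{equation}
From now on, $X(\tau)$ denotes the scaling function of the pure model.

\subsection{The scaling exponent $\alpha/\nu$}

Equations (\ref{rule1})--(\ref{transl}) give
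\begin{align}
\overline X&=X(\hat\tau)+O(w^2),\qquad \hat\tau=\tau-w\,e(\tau),\label{shift}\\
\mathrm{Cov}(X,Y)&=w\,X'Y'+O(w^2),\label{cov}
\end{align}
where Cov is the covariance over samples. The variable $\hat\tau$ is the same for all observables. It has the form of the Fisher renormalization produced by annealed impurities~\cite{Fisher}.

Equation (\ref{cov}) shows that
\begin{equation}
g_2=wD^2+O(w^2),\qquad g_2^T/g_2\to(D_T/D)^2,
\label{first}
\end{equation}
where $D_T$ is the analogue of $D$ for $\chi_T$. The ratio of the two channels is thus a universal number of the pure model.

A cumulant of $k$ thermal averages needs at least $k-1$ vertices to link its replicas, so it is $O(w^{k-1})$. The standardized fluctuations are therefore asymptotically Gaussian. By Eq.~(\ref{cov}) they are also perfectly correlated between observables, which is the picture of Ref.~\cite{WD}.

{\em The quotient method.} Measurements are made where $\xi/L$ takes the same value on lattices $L$ and $2L$. Since $\xi/L$ is a function of disorder averages, Eq.~(\ref{shift}) applies to it. The crossing condition is then $\hat\tau_L=\hat\tau_{2L}$, or
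\begin{equation}
\tau-we=2^y\tau-2^{-\lambda}we ,
\end{equation}
with $\tau$ and $w$ referring to size $L$ and $e=e(0)$. Its solution is
\begin{equation}
\hat\tau=-\rho\,we,\qquad\rho=1+\frac{1-2^{-\lambda}}{2^y-1}=1.075 .
\label{rho}
\end{equation}
The same formula holds with $\rho=1$ at $\beta_c(p)$, and with $\rho=0$ when $\xi/L$ is held at its pure critical value.

There are three consequences.
\begin{itemize}
\item Both lattices have the same $\hat\tau$, so the scaling function cancels in the quotients of $\chi$, $\chi_T$ and the magnetizations. The estimates of $\eta$ and $\eta_T$ have no term of order $L^{-\lambda}$.
\item At fixed $\xi/L$, the cumulant $g_4$ has no such term either.
\item The crossing lies at $\tau=-0.075\,we$, and this value is the same for $\xi/L$ and $g_4$. The $L^{-\lambda}$ drift of the crossing points, which Ref.~\cite{GR} used to estimate the correction exponent, is strongly suppressed.
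\end{itemize}

{\em The amplitude cannot vanish.} Let $K=\sum_i\epsilon_i$. Any function $X$ of the sample satisfies $\partial_p\overline X=\mathrm{Cov}(X,K)/[p(1-p)]$, and $\mathrm{Var}\,K=Vp(1-p)$. The Cauchy--Schwarz inequality gives the exact lattice bound
\begin{equation}
g_2\ge\frac{p(1-p)}V\,(\partial_p\ln\chi)^2 ,
\label{CR}
\end{equation}
which is the argument of Chayes {\em et al.}~\cite{CCFS}. At criticality $\partial_p\ln\chi\simeq-\kappa D(0)L^y\,d\beta_c/dp$. Comparing with Eq.~(\ref{first}),
\begin{equation}
w_0\ge p(1-p)\,\kappa^2\,(d\beta_c/dp)^2 .
\end{equation}
The critical line has nonzero slope~\cite{PD}, so no choice of $p<1$ removes the leading correction.

To first order in $1-p$, only samples with at most one vacancy contribute. On these, $X$ is an affine function of $K$ by translation invariance, so Eq.~(\ref{CR}) becomes an equality. Hence
\begin{equation}
w_0\simeq(1-p)k^2,\qquad k=-\frac{d\beta_c}{dp}\Big|_{p=1}.
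\label{w0}
\end{equation}

{\em A check without replicas.} A vacancy at site $i$ multiplies the Boltzmann weight by $v_i=\exp(-\beta\sum_{j\sim i}\bm S_i\cdot\bm S_j)$. To first order in $1-p$, and apart from the normalization of the spins,
\begin{equation}
\overline X=X+(1-p)\sum_i\frac{\langle\mathcal O;v_i\rangle}{\langle v_i\rangle}.
\end{equation}
At long distances $v_i\propto1-\tilde kL^{-\Delta}\varepsilon+\cdots$ for some constant $\tilde k$. The sum is then equivalent to a change of $\tau$ by
\begin{equation}
-\frac{(1-p)\tilde kL^y}{1-\tilde kL^{-\Delta}e}\simeq-(1-p)\big[\tilde kL^y+\tilde k^2L^{-\lambda}e\big].
\end{equation}
The first term is the displacement of $\beta_c$, so $\tilde k=k$. The second is $-we$, with the value of $w_0$ that Eq.~(\ref{w0}) obtained from the variance. This confirms Eq.~(\ref{shift}). Quenched and annealed impurities have long been known to agree at first order in their concentration~\cite{Stinch}; Eq.~(\ref{shift}) holds asymptotically at any dilution.

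\subsection{Analytical Results about Self-Averaging}

We now compute the variance to second order. From Eqs.~(\ref{rule1}) and (\ref{rule2}),
\begin{equation}
\partial_w\mathrm{Var}\,X=\overline{\int_rX_r^2}-2\,\mathrm{Cov}\Big(X,\int_r\mu X_r\Big).
\label{dvar}
\end{equation}
Applying the same rules to $X_r=\langle\mathcal O\varepsilon(r)\rangle-X\mu(r)$ gives
\begin{equation}
\mathcal LX_r=-\int_s\big[\mu(s)X_{rs}+X_s\,\mu_s(r)\big],
\end{equation}
which equals $-(eX')'$ at $w=0$.

The derivative at $w=0$ of the first term of Eq.~(\ref{dvar}) is therefore $\int_r\int_sX_{rs}^2-2X'(eX')'$. By Eq.~(\ref{cov}), that of the second term is $-2X'(eX')'$. Defining
\begin{equation}
J=\frac1{2X'^2}\int_r\int_sX_{rs}^2 ,
\end{equation}
we obtain
\begin{equation}
\mathrm{Var}\,X=wX'^2+w^2\big[JX'^2-2X'(eX')'\big]+O(w^3).
\end{equation}

Take $\mathcal O=\mathcal M^2$, so that $D=X'/X$ and $D'/D=X''/X'-X'/X$. Dividing by $\overline X^{\,2}=X^2(1-2weD)+O(w^2)$ gives
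\begin{equation}
g_2=w\,D(\hat\tau)^2\big[1+w(J-2e')\big]+O(w^3).
\label{second}
\end{equation}
This holds throughout the finite size scaling window. Inserting $\hat\tau=-\rho we$ and inverting yields Eq.~(\ref{main}), with $A=1/(w_0D^2)$ and
\begin{equation}
B=\frac{J-2e'}{D^2}-\frac{2\rho\,eD'}{D^3}.
\label{B}
\end{equation}
Here and below the pure functions are evaluated at $\tau=0$.

Equation (\ref{B}) is unchanged by a rescaling of $\varepsilon$ and contains no reference to $p$. It depends only on the channel, on the geometry, and on the choice of temperature through $\rho$. Equation (\ref{w0}) gives the other constant at weak dilution:
\begin{equation}
A(p)=\frac1{(1-p)k^2D^2}+O(1),\qquad p\to1 .
\label{weak}
\end{equation}

{\em The dominant part of $B$.} We have not yet used the smallness of $\lambda$. Two quantities in Eq.~(\ref{B}) are enhanced by it. By Eq.~(\ref{ope}), at short distances
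\begin{equation}
\mu_s(r)\simeq\frac N{|r-s|^{3+\lambda}},\qquad
\frac{X_{rs}^2}{X'^2}\simeq\frac{C^2N}{|r-s|^{3+\lambda}} .
\end{equation}
In the second formula the identity operator has dropped out of the connected function. The finite part of the integral of $|r|^{-3-\lambda}$ over a ball of radius $r_0$ is $-4\pi r_0^{-\lambda}/\lambda$. Therefore
\begin{equation}
e'=-\frac{4\pi N}\lambda+O(\lambda^0),\qquad J=\frac{C^2}2\,e'+O(\lambda^0),
\end{equation}
where $O(\lambda^0)$ denotes terms without the factor $1/\lambda$. It follows that
\begin{equation}
B=\Big(2-\frac{C^2}2\Big)b+O(\lambda^0),\qquad b\equiv-\frac{e'}{D^2}.
\label{Bpole}
\end{equation}
The prefactor is $1.872$. The universal number $b$ involves only the specific heat and the slope of $\ln\chi$ in the pure model. Appendix B estimates
\begin{equation}
b=14(4),\qquad B=26(7).
\label{Bnum}
\end{equation}
The errors do not include the $O(\lambda^0)$ terms of Eq.~(\ref{Bpole}).

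{\em Resummation.} Since $B$ is large, $Bg_2$ is of order one in the simulations, and a truncated series in $L^{-\lambda}$ is useless there. The form (\ref{main}) avoids this problem. Up to the corrections listed in section IV\,A, $g_2$ is a function of $w\propto L^{-\lambda}$ alone. It therefore obeys a universal flow equation,
\begin{equation}
\frac{dg_2}{d\ln L}=-\lambda g_2-\lambda B\,g_2^2+O(g_2^3).
\label{flow}
\end{equation}

The quantity $g_2$ is a dimensionless observable, proportional to the coupling at lowest order. It is thus a renormalized coupling, and by renormalizability at the marginal point the coefficients of its flow have no poles at $\lambda=0$. Truncating Eq.~(\ref{flow}) requires only that $g_2$ be small, with no condition on $Bg_2$. The solution of the truncated equation is exactly $1/g_2=AL^\lambda-B$.

As a check, set $N=1$ and $g_2=2D^2u$, where $u$ is the running coefficient of $\sum_{a\ne b}\varepsilon_a\varepsilon_b$. Equations (\ref{Bpole}) and (\ref{flow}) give
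\begin{equation}
\frac{du}{d\ln L}=-\lambda u-4\pi(4-C^2)u^2 ,
\end{equation}
the known one loop flow~\cite{KSD}.

\subsection{Comparison with Published Data}

All data below are taken from Ref.~\cite{GR}, where they were measured at the crossings of $\xi/L$.

Table~\ref{tab1} uses $g_2$ at $L=8$ to predict its value at $L=32$, with no fitted parameter. For $p=0.9$, $0.7$ and $0.5$, the power $L^{-\lambda}$ alone is wrong by 21\%, 62\% and 83\%. Equation (\ref{main}), with $B$ estimated from the pure model, is wrong by 1\%, 10\% and 9\%.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$p$&$g_2(8)$&$g_2(32)$&$L^{-\lambda}$&Eq.~(\ref{main})&$B_{\rm eff}$\\\hline
0.97&0.0108(6)&0.0074(5)&0.0083&0.0078&49(38)\\
0.95&0.0179(10)&0.0118(7)&0.0138&0.0124&40(21)\\
0.9&0.0327(4)&0.0208(2)&0.0251&0.0210&28(2)\\
0.7&0.0780(8)&0.0371(4)&0.0600&0.0408&34(1)\\
0.5&0.1130(11)&0.0474(5)&0.0869&0.0517&32(1)\\\hline
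\end{tabular}
\caption{Measured $g_2$~\cite{GR}, and the values at $L=32$ predicted from $L=8$ by a single power and by Eq.~(\ref{main}) with $B=26$. The last column is $B_{\rm eff}=[g_2(32)^{-1}-4^\lambda g_2(8)^{-1}]/(4^\lambda-1)$.}
\label{tab1}
\end{table}

The last column gives the value of $B$ required by each dilution. The three precise entries are close to one another and to Eq.~(\ref{Bnum}). They differ by more than their statistical errors, which is to be expected: we have omitted the cubic term of Eq.~(\ref{flow}) and the relative corrections $L^{-\omega}$.

We can also see why Eq.~(\ref{old}) fits. According to Eq.~(\ref{main}), the excess over the leading power is
\begin{equation}
g_2-\frac{L^{-\lambda}}A=\frac{Bg_2L^{-\lambda}}A ,
\end{equation}
whose local decay exponent is $\lambda(2+Bg_2)$. For the data with $p\le0.9$ this ranges from $0.5$ to $0.9$, and is easily mistaken for $\omega$.

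Equation (\ref{weak}) gives a test that does not involve $B$. The values $\beta_c=0.6930$, $0.7384$ and $0.7911$ at $p=1$, $0.95$ and $0.9$~\cite{PD} give $k\simeq0.84$. With $D$ from Appendix B we predict $A(0.97)-A(0.9)\simeq52(13)$. The measured difference of $L^{-\lambda}/g_2$ between these two dilutions, averaged over the five sizes, is $43(2)$.

Finally, Eq.~(\ref{first}) predicts that $g_2^T/g_2$ becomes independent of $p$. At $L=32$, in order of decreasing $p$, the data give
\begin{equation}
g_2^T/g_2=2.05,\ \ 2.13,\ \ 2.02,\ \ 2.08,\ \ 2.07,
\end{equation}
while $g_2$ itself changes by a factor of six. At all dilutions the ratio still grows slowly with $L$, as expected from the background in $\chi_T$.

\section{CONCLUSIONS}

Within the RG, we have derived the approach to self-averaging of the critical diluted Heisenberg model. The inverse of $R_\chi$ is asymptotically linear in $L^{-\alpha/\nu}$. The slope depends on the dilution, and the intercept is a universal number of the pure model. This law replaces the empirical form (\ref{old}).

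The leading correction to scaling is present at every dilution. It acts on averages as a shift of the temperature, which the quotient method removes from $\eta$ and $\eta_T$. In $\nu$ and $g_4$ it is visible in the existing data, once they are examined as functions of $g_2$. The derivation extends to other critical points with weakly irrelevant disorder, such as that of the diluted XY model.

Our numerical value of $B$ is much less accurate than the formula for it. We kept only the enhanced part of Eq.~(\ref{B}), and we inferred $D$ indirectly. A simulation of the pure model measuring $e$, $e'$, $D$, $D'$ and $J$ would remove both limitations.

\appendix
\section*{Appendix A: Critical Exponents and Cumulants}

Let $R$ be $\xi/L$ or $g_4$, in either channel. By Eq.~(\ref{shift}),
\begin{equation}
\partial_\beta R=\kappa L^yR'(\hat\tau)\,(1-we')+O(L^yw^2).
\end{equation}
The factor $R'(\hat\tau)$ cancels in the quotient, but $1-we'$ does not. Using $g_2\simeq wD^2$ we obtain, for all four estimators,
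\begin{equation}
\frac1\nu-\frac1{\nu_{\rm eff}}=\frac{1-2^{-\lambda}}{\ln2}\,b\,g_2(L)+O(g_2^2).
\end{equation}

To resum this, note that at fixed $\hat\tau$
\begin{equation}
\frac{d\ln(L^{-y}\partial_\beta R)}{d\ln L}=-\lambda b\,g_2+O(g_2^2).
\end{equation}
As in Eq.~(\ref{flow}), the coefficients are free of poles in $\lambda$. Equation (\ref{main}) implies $\lambda Bg_2=d\ln(A-BL^{-\lambda})/d\ln L$. Integrating from $L$ to $2L$ gives
\begin{equation}
\frac1{\nu_{\rm eff}}\simeq\frac1\nu-\frac{b}{B\ln2}\ln\Big[1+(1-2^{-\lambda})Bg_2(L)\Big],
\label{nueff}
\end{equation}
with $b/B\simeq2/(4-C^2)=0.534$.

Table~\ref{tab2} compares this with the data, again without fitting. In the vector channel the excess over $\nu=0.712$ is reproduced to within about 30\% in every entry. The tensor channel has larger corrections at $L=8$.

In contrast, the values of $\eta$ at $L=32$ are $0.0369(7)$, $0.0383(21)$, $0.0382(27)$ and $0.0399(30)$ for $p=1$, $0.9$, $0.7$ and $0.5$~\cite{GR}. They show no dependence on $p$, as section IV\,B predicts.

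\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}\hline
$p$&$L$&Eq.~(\ref{nueff})&$\partial_\beta\xi$, vector&$\partial_\beta\xi$, tensor\\\hline
0.9&8&0.753&0.7443(24)&0.7709(29)\\
&16&0.743&0.7381(26)&0.7426(31)\\
&32&0.738&0.7365(29)&0.7345(33)\\\hline
0.7&8&0.811&0.7881(31)&0.8422(42)\\
&16&0.776&0.7760(35)&0.7897(43)\\
&32&0.758&0.7521(42)&0.7627(56)\\\hline
0.5&8&0.857&0.8357(46)&0.9540(72)\\
&16&0.801&0.7862(48)&0.8136(64)\\
&32&0.772&0.7779(56)&0.7833(70)\\\hline
\end{tabular}
\caption{Effective exponent $\nu$ predicted from the measured $g_2$ with $B=26$, and the quotient estimates of Ref.~\cite{GR}.}
\label{tab2}
\end{table}

For the Binder cumulant at the crossing point, Eqs.~(\ref{shift}) and (\ref{rho}) give
\begin{equation}
g_4^*-g_4=\rho\,\frac{e\,g_4'}{D^2}\,g_2+O(g_2^2),
\label{g4}
\end{equation}
where $g_4^*=0.6202(1)$ is the pure critical value~\cite{Camp}. The coefficient is universal. It is positive, because $e>0$~\cite{NTC} and $g_4'>0$.

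The cleanest test is $p=0.9$, where Ref.~\cite{GR} found signs that the $L^{-\omega}$ corrections are small. For $L=8,12,16,24,32$ the data give
\begin{equation}
\frac{g_4^*-g_4}{g_2}=0.156,\ 0.143,\ 0.142,\ 0.150,\ 0.149 .
\end{equation}
The ratio is constant within errors. For $p=0.7$ and $0.5$ it drifts from about $0.18$ to $0.11$ over the same sizes, so the omitted corrections are larger there.

\section*{Appendix B: Amplitudes of the Pure Model}

Reference~\cite{NTC} reports the critical specific heat $\beta_c^2V^{-1}\langle\mathcal E;\mathcal E\rangle$. It is $2.863(15)$ at $L=32$ and $3.367(28)$ at $L=128$. By Eq.~(\ref{pure}),
\begin{equation}
-e'=\frac{0.504(32)}{\beta_c^2\,(32^{-\lambda}-128^{-\lambda})}=8.8(6).
\end{equation}

For $D$ we have only an indirect estimate. Holm and Janke~\cite{HJ} fitted $\ln\langle|\mathcal M|\rangle$ linearly in $\ln L$ for $L=12$, 16, 20, 24, 32, 40 and 48. They found slopes $-0.519$, $-0.514$ and $-0.509$ at $\beta=0.6929$, $0.6930$ and $0.6931$.

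If $\partial_\beta\ln\langle|\mathcal M|\rangle=D_1L^y$, the fitted slope varies with $\beta$ at the rate $D_1S$, where $S$ is the regression coefficient of $L^y$ on $\ln L$. Thus $D_1S\simeq50$. The value of $S$ depends on the weights of the fit: it is 140 for equal weights and 111 for weights proportional to $L^{-2}$. This range gives $D_1=0.36$ to $0.45$.

The ratio $\langle\mathcal M^2\rangle/\langle|\mathcal M|\rangle^2$ is only $1.04$ at criticality~\cite{PD}. Neglecting its temperature dependence, we estimate $D\simeq2D_1=0.8(1)$. These values of $e'$ and $D$ give Eq.~(\ref{Bnum}).

\end{document}
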